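% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\baselineskip=14pt

\centerline{\bf An elementary proof of two results on equations of nilpotent orbits.}
\bigskip

\beginsection 0. Introduction.

This note gives a short, self-contained proof of Weyman's two theorems
[W2] on the ideal of the variety of matrices whose $e$-th power is zero.
The problem goes back to Pappas and Rapoport [PR]. One argument covers
both theorems, and it gives the second of them for every $e$.

We begin with the notation. Fix a field $K$ and integers $1\le e<n$. Let
$\Phi=(\Phi_{i,j})$ be an $n\times n$ matrix of indeterminates and put
$A=K[\Phi_{i,j}]$. The invariants $T_1,\ldots,T_n\in A$ are defined by
$$\det(t+\Phi)=t^n+T_1t^{n-1}+\ldots+T_n .$$
Write $n=re+f$ with $0\le f<e$. Over an algebraic closure of $K$, the
matrices $\phi$ with $\phi^e=0$ form the closure of the nilpotent orbit of
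Jordan type $\mu(n,e)=(e^r,f)$. Let $J(\mu(n,e))\subset A$ be the ideal of
polynomials vanishing on this variety.

\proclaim Theorem 1. If $K$ has characteristic zero, then
$T_1,\ldots,T_{e-1}$ together with the $n^2$ entries of $\Phi^e$ generate
$J(\mu(n,e))$ minimally.

\proclaim Theorem 2. For every field $K$, the polynomials $T_1,\ldots,T_n$
together with the entries of $\Phi^e$ generate $J(\mu(n,e))$.

Theorem 1 and the case $e=2$ of Theorem 2 are the results of [W2]. Weyman
obtains the first from the geometric method for syzygies and his equations
for arbitrary nilpotent orbits [W1], and the second from Strickland's
standard basis [S]. For orbits with two Jordan blocks there is another
cohomological proof of Theorem 1, by Johnson and Sommers [JS].

Theorem 2 for all $e$ is due to Muthiah, Weekes and Yacobi [MWY], and we
borrow the starting point of their second proof: after the embedding
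$\phi\mapsto(\phi,\phi^2,\ldots,\phi^{n-1})$ of the nilpotent cone, the
condition $\phi^e=0$ becomes linear. The difficulty is to show that this
linear section is reduced. In [MWY] it is identified, with the help of the
reducedness theorem of [KMW], with an open part of an intersection of two
Schubert varieties in the affine Grassmannian. The conclusion then comes
from Mathieu's theorem [M] on the compatible Frobenius splitting of
Kac--Moody Schubert varieties.

We use neither of these theorems, and no affine Grassmannian. We write down
one product of determinantal expressions on the affine space of monic
matrix polynomials. A single coefficient shows that it defines a Frobenius
splitting (Lemma 1). A single pigeonhole count (Lemma 2) shows that the
splitting preserves both the ideal of the linear space and that of the
embedded cone. No cohomology, representation theory or standard monomials
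are needed. Besides linear algebra, we quote only the Nullstellensatz,
Newton's identities, and the fact that a reduced ${\bf Q}$-algebra stays
reduced under extension of the field.

The splitting technique is that of Mehta and Ramanathan [MR], in the
explicit form for polynomial rings found in Knutson [K]; what we need of it
is proved below. The pigeonhole step is a weighted form of the maximal
multiplicity criterion of [LMP]. Mehta and van der Kallen [MvdK] already
used products of corner minors to split nilpotent orbit closures. Lemma 1
extends to matrix polynomials the computation of the antidiagonal leading
terms of the $T_i$, which appears in Jeffries, Pandey and Singh [JPS].

In Section 1 we deduce Theorem 1 from Theorem 2, which is proved
independently in Section 2.

\beginsection 1. The proof of Theorem 1.

Let $K$ have characteristic zero. By Newton's identities,
$$kT_k\equiv\pm\,{\rm tr}\,\Phi^k\quad {\rm modulo}\ (T_1,\ldots,T_{k-1}).$$
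For $k\ge e$ the trace of $\Phi^k$ lies in the ideal generated by the
entries of $\Phi^e$. By induction on $k$, the generators $T_e,\ldots,T_n$
in Theorem 2 can therefore be dropped.

It remains to prove minimality. For $I\subset[1,n]$ of cardinality $k$, let
$\gamma_I$ be a matrix which permutes the basis vectors indexed by $I$ in
one cycle and kills the others. Its characteristic polynomial is
$t^n-t^{n-k}$. So $T_1,\ldots,T_{k-1}$ vanish at $\gamma_I$ and $T_k$ does
not, which gives $T_k\notin(T_1,\ldots,T_{k-1})$. As the generators are
homogeneous, we now only have to show that a constant matrix $C$ with
$${\rm tr}(C\Phi^e)\in(T_1,\ldots,T_{e-1})$$
is zero. Every off-diagonal matrix unit is the $e$-th power of a nilpotent
matrix, with one Jordan block of size $e+1\le n$ and the others of size
$1$. Evaluating at these nilpotent matrices shows that $C$ is diagonal.
Evaluating at $\gamma_I$ gives $\sum_{i\in I}C_{i,i}=0$ for all $I$ of
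cardinality $e$. Since $1\le e<n$, all the $C_{i,i}$ are equal and
$eC_{1,1}=0$. Thus $C=0$. $\bullet$

\beginsection 2. The proof of Theorem 2.

Let $I_e\subset A$ be the ideal generated by $T_1,\ldots,T_n$ and the
entries of $\Phi^e$. By the Nullstellensatz its radical is $J(\mu(n,e))$,
so we must prove that $A/I_e$ is reduced. Until the last paragraph, $K$ is
algebraically closed of characteristic $p>0$.

Fix $d\ge1$; we shall need $d=1$ and $d=n-1$. Let $P$ be the polynomial
ring over $K$ in the entries of $n\times n$ matrices $B_1,\ldots,B_d$,
graded so that the entries of $B_k$ have degree $k$. Put
$$B(t)=t^d+B_1t^{d-1}+\ldots+B_d,\qquad
\det B(t)=t^{nd}+D_1t^{nd-1}+\ldots+D_{nd}.$$
For $1\le s\le n-1$ let $D_{nd+s}$ be the lower right minor of size $n-s$
of $B_d=B(0)$. The whole proof rests on the polynomial
$$F=D_1D_2\cdots D_{nd+n-1}.$$
Let $y$ be the product of all the variables of $P$.

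\proclaim Lemma 1. The polynomial $F^{p-1}$ is homogeneous, and it contains
the monomial $y^{p-1}$ with coefficient $1$.

\noindent{\sl Proof.} Each $D_m$ is homogeneous. Define the {\it level} of
the variable $(B_k)_{i,j}$ to be $n(k-1)+i+j-1$. For example, when $n=3$
and $d=2$ the levels in $B_1$ and $B_2$ are
$$\pmatrix{1&2&3\cr2&3&4\cr3&4&5\cr},\qquad
\pmatrix{4&5&6\cr5&6&7\cr6&7&8\cr}.$$
Let $y_m$ be the product of the variables of level $m$. If $m=nq+s$ with
$0\le s<n$, these variables fill the antidiagonal of the upper left
$s\times s$ block of $B_{q+1}$ (absent if $q=d$) and the antidiagonal of
the lower right $(n-s)\times(n-s)$ block of $B_q$ (absent if $q=0$). Hence
$y_m$ occurs in $D_m$ with coefficient $\pm1$. We claim that every other
monomial of $D_m$ contains a variable of level greater than $m$.

A monomial of $D_m$ has the form $\prod_{i\in I}(B_{k_i})_{i,w(i)}$, where
$w$ is a permutation of a set $I\subset[1,n]$ and all $k_i\ge1$. If
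$l=|I|$, the levels of its $l$ factors add up to
$$n\sum_{i\in I}(k_i-1)+\sum_{i\in I}(2i-1).$$
For $m\le nd$ we have $\sum k_i=m$ and $l\le\min(m,n)$, and this sum is at
least
$$n(m-l)+l^2=lm+(n-l)(m-l)\ge lm .$$
It can equal $lm$ only if $l=\min(m,n)$. For $m=nd+s$ with $s\ge1$ we have
$I=[s+1,n]$ and all $k_i=d$, and the sum is $nl(d-1)+n^2-s^2=lm$. In both
cases, if no factor has level greater than $m$, then all the factors have
level $m$, and there are as many of them as in $y_m$. The monomial is then
$y_m$, as claimed.

Now choose a term from each factor of $F^{p-1}=\prod_mD_m^{p-1}$ so that
the product is $\pm y^{p-1}$. By descending induction on $m$, each copy of
$D_m$ must contribute $\pm y_m$, because the variables of higher level have
been used up. So the coefficient of $y^{p-1}$ is $(\pm1)^{p-1}=1$.
$\bullet$
\medskip

Let $\tau:P\to P$ be the additive map which sends $\lambda y^{p-1}z^p$ to
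$\lambda^{1/p}z$, for $\lambda\in K$ and $z$ a monomial, and which kills
all terms not of this form. Then $\tau(g^ph)=g\tau(h)$. For $0\ne u\in P$,
the rule $\tau(h/u^{pk})=\tau(h)/u^k$ extends $\tau$ to $R=P[1/u]$, with
the same property. Put
$$\sigma(h)=\tau(F^{p-1}h).$$
Lemma 1 gives $\sigma(1)=1$, and therefore $\sigma(g^p)=g$.

Call an ideal $H\subset R$ {\it stable} if $\sigma(H)\subset H$. A sum of
stable ideals is stable, and so is the intersection of a stable ideal with
$P$. Moreover {\it every stable ideal is radical}, since $g^p\in H$ implies
$g=\sigma(g^p)\in H$.

For instance, each factor $g$ of $F$ generates a stable ideal, because
$g^p$ divides $F^{p-1}g$. Taking $d=1$ and $B_1=\Phi$, so that $D_i=T_i$
for $i\le n$, we recover the classical fact that
$$A/(T_1,\ldots,T_n)\ \hbox{is reduced.}\eqno(1)$$
The next lemma supplies the two other stable ideals that we need.

\proclaim Lemma 2. Let $R=P[1/u]$, where $u=1$ is allowed. Suppose that
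$$B(t)=U\pmatrix{1_{n-a}&0\cr0&S\cr}V\eqno(2)$$
for matrices $U,V,S$ over $R[[t]]$, where $S=\sum_{j\ge0}S_jt^j$ has size
$a\times a$. If $c\ge1$ and $ac\le nd$, then the ideal $H\subset R$
generated by the entries of $S_0,\ldots,S_{c-1}$ is stable.

\noindent{\sl Proof.} For $j<c$, give each entry of $S_j$ the weight $c-j$.
The weights of these $a^2c$ generators add up to $W=a^2c(c+1)/2$. Say that
an element of $R$ has weight $\ge v$ if it is an $R$-linear combination of
products of generators, each product having total weight at least $v$. For
$v\le0$ this is no condition, so the entries of $S_j$ have weight $\ge c-j$
for all $j$.

The coefficient of $t^j$ in $\det S$ thus has weight $\ge ac-j$. Since
$\det B(t)$ is a multiple of $\det S$ in $R[[t]]$, the same is true of its
coefficient $D_{nd-j}$. For $0\le j<ac$ this coefficient is one of the
factors of $F$, because $ac\le nd$.

Next put $t=0$ in (2). By the Cauchy--Binet formula, $D_{nd+s}$ is an
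$R$-linear combination of minors of size $n-s$ of
${\rm diag}(1_{n-a},S_0)$. Such a minor uses at least $a-s$ of the last $a$
rows, so $D_{nd+s}$ has weight $\ge c(a-s)$. Altogether, $F$ has weight at
least
$$\sum_{j=0}^{ac-1}(ac-j)+\sum_{s=1}^{a-1}c(a-s)
={ac(ac+1)\over2}+{ac(a-1)\over2}=W .$$

If $h\in H$, then $F^{p-1}h$ has weight $\ge(p-1)W+1$. A product of
generators of such a weight contains some generator at least $p$ times.
Hence $F^{p-1}h=\sum g_i^ph_i$ with $g_i\in H$ and $h_i\in R$, and
$\sigma(h)=\sum g_i\tau(h_i)\in H$. $\bullet$
\medskip

From now on $d=n-1$. In the affine space with coordinate ring $P$, consider
the following copy of the nilpotent cone:
$$\Gamma=\{(\phi,\phi^2,\ldots,\phi^{n-1})\mid\phi^n=0\}.$$
Comparison of coefficients shows that a point $(B_1,\ldots,B_{n-1})$ lies
in $\Gamma$ if and only if
$$(t-\phi)B(t)=t^n\quad\hbox{for some constant matrix }\phi.\eqno(3)$$

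\proclaim Lemma 3. The ideal $I(\Gamma)\subset P$ of polynomials vanishing
on $\Gamma$ is stable.

\noindent{\sl Proof.} Let $u=(B_{n-1})_{1,n}$ and $R=P[1/u]$. The $(1,n)$
entry of $B(t)$ is a unit of $R[[t]]$. Row and column operations with this
pivot give a factorization (2) with $a=n-1$ and with $U,V$ invertible over
$R[[t]]$. By Lemma 2 with $c=n$, the ideal $H\subset R$ expressing that
$t^n$ divides $S$ is stable. We show that its zero set is
$\Gamma\cap\{u\ne0\}$.

Fix a point with $u\ne0$, so that $B,U,V,S$ become matrices over $K[[t]]$.
If $t^n$ divides $S$, then $t^{n(n-1)}$ divides $\det B$, which is a monic
polynomial of degree $n(n-1)$; so $\det B=t^{n(n-1)}$. The same equality
holds on $\Gamma$, by (3) and $\det(t-\phi)=t^n$. We may therefore assume
it.

The determinant of $t^{-n}S$ is then a unit of $K[[t]]$. So $t^{-n}S$ has
entries in $K[[t]]$ if and only if its inverse $t^nS^{-1}$ does, and by (2)
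this happens if and only if $t^nB^{-1}$ has entries in $K[[t]]$. By
Cramer's rule the entries of $t^nB^{-1}$ are Laurent polynomials, so the
last condition says that $t^nB^{-1}$ is a matrix polynomial. Since $B$ is
monic of degree $n-1$, such a polynomial must be of the form $t-\phi$. This
is condition (3), and the zero set of $H$ is as stated.

The variety $\Gamma$ is irreducible, because the nilpotent matrices are the
conjugates of the strictly upper triangular ones. It meets $\{u\ne0\}$,
because $u=1$ when $\phi$ is the upper triangular Jordan block of size $n$.
So $\Gamma\cap\{u\ne0\}$ is dense in $\Gamma$. As $H$ is radical, the
Nullstellensatz gives $I(\Gamma)=H\cap P$, and this ideal is stable.
$\bullet$
\medskip

We can now finish the proof of Theorem 2. Let $L\subset P$ be the ideal
generated by the entries of $B_e,\ldots,B_{n-1}$. It is stable, by Lemma 2
with $u=1$, $S=B(t)$, $a=n$ and $c=n-e$. Hence $I(\Gamma)+L$ is stable, and
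so it is radical. By (1), $A/(T_1,\ldots,T_n)$ is the coordinate ring of
the nilpotent cone. The substitution $B_k\mapsto\Phi^k$ therefore induces
an isomorphism
$$P/I(\Gamma)\cong A/(T_1,\ldots,T_n),$$
under which the image of $L$ becomes the ideal generated by the entries of
$\Phi^e$. Thus
$$A/I_e\cong P/(I(\Gamma)+L)$$
is reduced.

Finally we remove the assumption on $K$. Let $Q$ be the graded ring
defined by the same generators and relations over ${\bf Z}$, so that
$A/I_e=Q\otimes K$. If $K$ has positive characteristic, then $Q\otimes K$
is a subring of $Q\otimes\overline K$, so it is reduced. In particular
$Q/pQ$ is reduced for every prime $p$. Suppose that $Q\otimes{\bf Q}$ has
a nonzero nilpotent element. Taking its component of top degree and
multiplying by a suitable integer, we get a nilpotent element $h$ of some
graded piece $Q_k$ which is not torsion. But $h\in pQ_k$ for every $p$, and
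this is impossible since $Q_k$ is a finitely generated abelian group. So
$Q\otimes{\bf Q}$ is reduced, and hence so is $Q\otimes K$ for every field
$K$ of characteristic zero. $\bullet$

\beginsection References.

{\parindent=42pt

\item{[JPS]} J.~Jeffries, V.~Pandey, A.~K.~Singh, The variety of nilpotent
matrices is $F$-regular, arXiv:2607.13787.

\item{[JS]} B.~Johnson, E.~Sommers, Equations for some nilpotent varieties,
arXiv:1706.04820.

\item{[K]} A.~Knutson, Frobenius splitting, point-counting, and
degeneration, arXiv:0911.4941.

\item{[KMW]} J.~Kamnitzer, D.~Muthiah, A.~Weekes, On a reducedness
conjecture for spherical Schubert varieties and slices in the affine
Grassmannian, arXiv:1604.00053.

\item{[LMP]} V.~Lakshmibai, V.~B.~Mehta, A.~J.~Parameswaran, Frobenius
splittings and blow-ups, J. Algebra 208 (1998), 101--128.

\item{[M]} O.~Mathieu, Formules de caract\`eres pour les alg\`ebres de
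Kac--Moody g\'en\'erales, Ast\'erisque 159--160 (1988).

\item{[MR]} V.~B.~Mehta, A.~Ramanathan, Frobenius splitting and cohomology
vanishing for Schubert varieties, Ann. of Math. 122 (1985), 27--40.

\item{[MvdK]} V.~B.~Mehta, W.~van der Kallen, A simultaneous Frobenius
splitting for closures of conjugacy classes of nilpotent matrices,
Compositio Math. 84 (1992), 211--221.

\item{[MWY]} D.~Muthiah, A.~Weekes, O.~Yacobi, On a conjecture of Pappas
and Rapoport about the standard local model for $GL_d$, arXiv:1912.06822.

\item{[PR]} G.~Pappas, M.~Rapoport, Local models in the ramified case I.
The EL-case, arXiv:math/0006222.

\item{[S]} E.~Strickland, On the variety of projectors, J. Algebra 106
(1987), 135--147.

\item{[W1]} J.~Weyman, The equations of conjugacy classes of nilpotent
matrices, Invent. Math. 98 (1989), 229--245.

\item{[W2]} J.~Weyman, Two results on equations of nilpotent orbits,
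J. Algebraic Geom. 11 (2002), 791--800; arXiv:math/0006232.

}

\bye
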